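\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\load}{load}
\renewcommand{\epsilon}{\varepsilon}

\title{Limits of Adaptive Priority Algorithms for\\ Vertex Cover, Independent Set, and Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive priority algorithms are the standard model of greedy algorithms. They may reorder the unseen input after every step and have unlimited computational power. We prove that no deterministic adaptive priority algorithm approximates unweighted Vertex Cover within $2-\epsilon$, even on graphs of bounded degree. This is tight, and improves the lower bound of $4/3$. We also prove that none approximates Independent Set, Clique, or Vertex Coloring within $n^{1/10-\epsilon}$. For Independent Set, the published lower bound was $3/2$. The results are unconditional and tolerate a small amount of advice, provided the advice does not affect the order. All of them follow from one adversary template, which lets the adversary keep adding edges at almost all unseen vertices, whatever priorities the algorithm chooses.
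\end{abstract}

\section{Introduction}

How well can a greedy algorithm approximate a classic graph problem? For a particular rule, such as choosing a vertex of minimum degree, a family of bad graphs settles the matter. A statement about all greedy algorithms requires a model. The standard one is the priority model of Borodin, Nielsen, and Rackoff~\cite{BNR}, which was developed for graphs by Davis and Impagliazzo~\cite{DI} and by Borodin, Boyar, Larsen, and Mirmohammadi~\cite{BBLM}. An \emph{adaptive priority algorithm} repeatedly orders all conceivable input items, receives the first one that occurs in the remaining input, and makes an irrevocable decision about it. For graphs, an item is a vertex with the complete list of its neighbors.

The model places no limit on computation, so hardness of approximation results~\cite{KR,OpenAI,Zuckerman} do not apply to it. Lower bounds need adversary arguments, and for unweighted graphs these have given small constants. The best published bounds that we know of are $4/3$ for Vertex Cover~\cite{BBLM} and $3/2$ for Independent Set~\cite{DI}. The tight bound of $2$ for Vertex Cover was known with vertex weights~\cite{DI}, and stronger bounds for Independent Set were known for restricted classes of algorithms~\cite{BBLM}. We know of no published non-constant bound for coloring in the general model.

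We determine the ratio for unweighted Vertex Cover and prove polynomial bounds for the other problems. For every $\epsilon>0$, no deterministic adaptive priority algorithm achieves
\begin{itemize}
\item ratio $2-\epsilon$ for Minimum Vertex Cover (Theorem~\ref{thm:vc});
\item ratio $n^{1/10-\epsilon}$ for Maximum Independent Set or Maximum Clique (Theorem~\ref{thm:is});
\item ratio $n^{1/10-\epsilon}$ for Vertex Coloring (Theorem~\ref{thm:col}).
\end{itemize}
The first bound shows that the textbook matching algorithm has the best possible ratio in the model. We do not claim that the exponent $1/10$ is optimal.

The difficulty is that an algorithm also learns from the items it does \emph{not} receive. If the adversary wants the option of adding certain edges later, the algorithm can ask for those edges now. Refusing destroys the option, and agreeing lets the algorithm design the graph. We resolve this by putting a mass on each vertex and charging for edges according to the masses of their endpoints. The algorithm can then choose edges freely within its budget, but it can exhaust the budgets of only a small fraction of the vertices.

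{\bf Related model.}
Borodin, Boyar, Larsen, and Pankratov~\cite{BBLP} added advice to fixed priority algorithms, and Boyar, Larsen, and Pankratov~\cite{BLP} extended this to the adaptive setting. Their gadget reductions show that linear advice is needed to beat certain small constant ratios. The first paper asks for non-constant bounds with large advice and for a method that handles coloring. Our bounds lie at the other end of the trade-off. As in~\cite{BBLP}, let advice affect the decisions but not the order. Then our bound for Independent Set holds with $\frac12\log n$ advice bits, the bound for coloring loses at most a factor of two per bit, and the bound for Vertex Cover holds with about $\frac12\log\log n$ bits. We prove no lower bound for larger advice or for randomized algorithms.

{\bf Organization.}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:motivation} explains why the adversary must be tailored to the algorithm's order. Section~\ref{sec:template} develops the template, and Section~\ref{sec:applications} applies it. Open problems are in Section~\ref{sec:conclusion}.

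\section{Preliminaries}
\label{sec:prelim}

Graphs are simple and unweighted and have $n$ vertices. We write $\alpha(G)$ and $\chi(G)$ for the independence number and the chromatic number, and $\log$ for the binary logarithm.

{\bf Adaptive Priority Algorithms.}
We use the vertex adjacency model, in which the input $G$ consists of the items $(v,N_G(v))$. In each step, the algorithm chooses a total order on the universe of all items, as a function of the items it has received. It receives the first remaining item of $G$ in this order and irrevocably accepts, rejects, or colors that vertex. Algorithms are deterministic, and they may know the vertex set in advance. Approximation ratios are at least $1$ and allow an additive constant.

{\bf Advice.}
An algorithm with advice also reads bits written by an oracle that knows $G$. Except in Section~\ref{sec:motivation}, only its decisions may depend on these bits. This is the advice-free priority function model of~\cite{BLP}, and it contains the model of~\cite{BBLP}. With zero bits, it is the full adaptive priority model.

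The following notion treats advice strings and color classes together.

\begin{definition}
A \emph{selector} is a rule that decides, from the items received so far, whether to take the current vertex. It never takes a neighbor of a vertex that it has already taken.
\end{definition}

An algorithm for Independent Set that reads at most $b$ bits gives $2^b$ selectors, one for each advice string. Each takes the vertices accepted under its string, skipping any that would violate independence. On every input, the output of the algorithm is the set taken by one of these selectors. For Vertex Cover, we use the rejected vertices in the same way.

{\bf Concentration on the Hypercube.}
We need a standard consequence of the bounded differences inequality~\cite{McDiarmid}.

\begin{lemma}
\label{lem:cube}
If $U,W\subseteq\{0,1\}^L$ both have size at least $\mu2^L$, then some $x\in U$ and $y\in W$ are at Hamming distance at most $\sqrt{2L\ln(1/\mu)}$.
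\end{lemma}
\begin{proof}
Let $f$ be the distance from a uniformly random point to $U$. By~\cite{McDiarmid}, each of the events $f\le\mathbb{E}f-z$ and $f\ge\mathbb{E}f+z$ has probability at most $e^{-2z^2/L}$ for $z\ge0$. Put $z_0=\sqrt{L\ln(1/\mu)/2}$. Since $f=0$ on $U$, we have $\mathbb{E}f\le z_0$. Similarly, $\min_Wf\le\mathbb{E}f+z_0$.
\end{proof}

\section{Motivation}
\label{sec:motivation}

A polynomial lower bound for Independent Set cannot hold simultaneously against even a modest collection of orders. The reason is that a random sample of the vertices reveals too much. Sampling has been used to similar effect by Rubinstein~\cite{Rubinstein} for secretary problems and by Yoneda and Yoneda~\cite{YY} for coloring in random order. The next theorem combines it with the fingerprints of Kleitman and Winston~\cite{KW} and the usual replacement of randomness by advice~\cite{BKKK}. We include it for contrast, and the later sections do not depend on it.

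\begin{theorem}
\label{thm:advice}
For Maximum Independent Set on the vertex set $\{1,\dots,n\}$, there is a priority algorithm with ratio $O(\log^2n)$ that reads $O(\log n)$ advice bits and uses them to choose its order.
\end{theorem}
\begin{proof}
For a vertex set $Z$, let $D(Z)$ consist of the vertices outside $Z$ with no neighbor in $Z$. Call a set $S$ \emph{good} if $\alpha(G[S])\ge\alpha(G)/2$ and every $Z$ with $D(Z)\subseteq S$ has $|D(Z)|<4(|Z|+1)\log n$. A uniformly random $S$ has the first property with probability at least $1/2$. It violates the second with probability at most $\sum_{j\ge0}n^jn^{-4(j+1)}\le1/8$. Since $2^{n^2/2}(5/8)^{n^2}<1$, some list of $n^2$ sets contains a good set for every graph.

The advice gives $n$ and the index of a good set $S$. It also says whether $\alpha(G)\le100\log n$, in which case accepting one vertex suffices. Otherwise, the algorithm orders the vertices of $S$ first, rejects them, and computes a maximum independent set $T$ of $G[S]$. Let $k=|T|\ge50\log n$ and $d=20\log^2n$. The algorithm accepts every later vertex that has at most $d$ neighbors in $T$ and no accepted neighbor. Let $A$ be its output.

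Greedy covering gives a set $J\subseteq T$ of size at most $(k/d)\log n+1$ that contains a neighbor of every vertex with more than $d$ neighbors in $T$. Then $D(J\cup A)\subseteq S$, since any other vertex of $D(J\cup A)$ would have been accepted. Also, $D(J\cup A)$ contains $T\setminus(J\cup N(A))$. Hence
\[ k-|J|-d|A|<4(|J|+|A|+1)\log n . \]
This gives $(d+4\log n)|A|>3k/4-9\log n\ge k/2$, so $|A|=\Omega(\alpha(G)/\log^2n)$.
\end{proof}

Together with Theorem~\ref{thm:is}, this shows that $O(\log n)$ advice bits, if they may affect the order, reduce the best ratio from polynomial to polylogarithmic.

\section{Adversary Template}
\label{sec:redux}
\label{sec:template}

The adversary builds the input while it simulates the algorithm. As in earlier adversary arguments~\cite{DI}, it maintains a shrinking collection of possible inputs. We call these graphs \emph{candidates}. In each step, it presents the item that the algorithm prefers among all the items of unseen vertices in all candidates. The new ingredient is the choice of candidates, which must leave the adversary room to add edges of its own.

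\subsection{Example: Uniform Budgets}

We first describe informally why the obvious choice fails. Suppose that the candidates are the graphs of maximum degree at most $B$ that agree with the items seen so far. The algorithm splits the vertices into halves $U$ and $W$. It asks for vertices of $W$ with $B$ neighbors in $U$, and rejects them. Each rejection uses up $B$ units of the degree available to $U$. When $W$ is gone, no edge can be added inside $U$, and the algorithm accepts all of $U$.

Thus, one sacrificed vertex can exhaust one other vertex. To prevent this, we make a vertex more expensive as a neighbor when its budget falls. This is in the spirit of potential function strategies for positional games~\cite{ES}. The prices are chosen so that a presented vertex passes on at most a fixed fraction, less than one, of its own mass.

\subsection{General Template}

Fix two edge-disjoint graphs $G_0$ and $\Gamma$ on the same $n$ vertices. The edges of $G_0$ are always present, and those of $\Gamma$ are optional. Choose parameters $2<\kappa\le3$, $K\ge2$, and $0<\rho\le\eta$, where
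\[ \eta=\frac{\kappa-2}{2\kappa-2}, \qquad\text{and set}\qquad C=\frac{\kappa}{\kappa-2}\ge3,\qquad B=\frac{(2K)^{2\kappa}}{\rho}. \]

The adversary maintains a set $F$ of \emph{committed} edges of $\Gamma$, initially empty. Each vertex $u$ has a \emph{mass} $m(u)$, initially $1$, and a \emph{budget} $\beta(u)$. They are always related by
\begin{equation}
\label{eq:budget}
\beta(u)=B\,m(u)^{1-\kappa}.
\end{equation}
The mass of a set is the sum of the masses of its vertices, whether presented or not. A vertex is \emph{heavy} if its mass exceeds $K$, and \emph{open} if it is neither heavy nor presented. For a set $X$ of edges, let
\[ \load_X(u)=\sum_{w:\,uw\in X}m(w)^\kappa . \]

\begin{definition}
An \emph{extension} is a set $X$ of uncommitted edges of $\Gamma$ between open vertices such that $\load_X(u)\le\beta(u)$ for every $u$. The \emph{candidates} are the graphs $G_0+F+X$, where $X$ is an extension.
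\end{definition}

The empty set is an extension, so a candidate always exists. To \emph{commit} a set $X$, the adversary adds it to $F$ and lowers $\beta(u)$ by $\load_X(u)$ for every unpresented $u$, with all loads evaluated at the old masses. It then raises the masses to restore~\eqref{eq:budget}. There are two kinds of moves.

\begin{description}
\item[{\normalfont\textit{Presentation}:}] Among all items $(v,N_G(v))$ with $v$ unpresented and $G$ a candidate, give the algorithm the first one in its current order. Let $X$ be the set of edges at $v$ in an extension that produces this item. Mark $v$ as presented, and then commit $X$.
\item[{\normalfont\textit{Join}:}] Choose a \emph{group}, meaning a clique of $\Gamma$ that consists of open vertices and has mass at most $2K$. Commit the set $X$ of uncommitted edges inside it.
\end{description}

The adversary makes $n$ presentations, with finitely many joins of its choice before each one. The final graph is $G=G_0+F$.

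\begin{theorem}
\label{thm:template}
For every adaptive priority algorithm and every choice of joins, the moves are well defined and the following hold.
\begin{enumerate}
\item[(a)] On input $G$, the algorithm receives exactly the presented items, in the order of presentation.
\item[(b)] $F$ has maximum degree at most $B$, and every joined group is a clique of $G$.
\item[(c)] Masses never decrease and never exceed $2K$. A presentation raises the total mass by at most $K$. A join changes only the masses in its group, and raises their sum by at most $\rho$.
\item[(d)] Whenever $j$ joins have been made, the total mass is at most $C(n+\rho j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a move that commits $X$, and an endpoint $u$ of an edge of $X$ that remains unpresented. In a presentation of $v$, we have $\load_X(u)=m(v)^\kappa\le K^\kappa$. In a join, we have $\load_X(u)\le(2K)^\kappa$. Since $u$ is open before the move, $\beta(u)\ge BK^{1-\kappa}$. In both cases,
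\begin{equation}
\label{eq:small}
x:=\frac{\load_X(u)}{\beta(u)}\le\frac{(2K)^\kappa K^{\kappa-1}}{B}\le\rho\le\eta\le\frac14 .
\end{equation}
So budgets stay positive, and the set committed by a join is an extension. The set committed by a presentation is a subset of an extension, so it is one too.

Next we show that the collection of candidates only shrinks. Let $X'$ be an extension after a move that commits $X$. The edges of $X\cup X'$ were uncommitted before the move, and their endpoints were open. Evaluate the load of $X\cup X'$ at the old masses, which are at most the new ones. At a vertex $u$ that remains unpresented, this load is at most $\load_X(u)$ plus the new budget of $u$, and this sum is the old budget. At a presented vertex, $X'$ has no edges, so only the load of $X$ counts. Hence $X\cup X'$ was an extension before the move, and it gave the same candidate.

It follows that $G$ was a candidate at all times. At every presentation, all remaining items of $G$ were therefore among the items compared. The presented item is itself an item of $G$, since no edge at a vertex is committed after its presentation. Induction on the steps proves~(a). Since $G$ was a candidate at the start, when all masses were $1$ and all budgets were $B$, we also get~(b).

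We turn to the masses. Put $\gamma=1/(\kappa-1)<1$ and $\tau=\gamma/(1-\eta)=2/\kappa<1$. For $u$ and $x$ as in~\eqref{eq:small}, the move multiplies $m(u)$ by
\[ (1-x)^{-\gamma}=\Bigl(1+\frac{x}{1-x}\Bigr)^\gamma\le1+\frac{\gamma x}{1-x}\le1+\tau x . \]
In particular, the new mass is at most $2K$. By~\eqref{eq:budget}, the increase in $m(u)$ is at most
\begin{equation}
\label{eq:increase}
\tau\,m(u)\,x=\frac{\tau}{B}\,m(u)^\kappa\load_X(u).
\end{equation}
In a presentation of $v$, summing~\eqref{eq:increase} over the neighbors of $v$ in $X$ bounds the total increase by
\begin{equation}
\label{eq:pass}
\frac{\tau}{B}\,m(v)^\kappa\load_X(v)\le\frac{\tau}{B}\,m(v)^\kappa\beta(v)=\tau\,m(v).
\end{equation}
The increase is at most $K$, because $X$ is empty if $v$ is heavy. In a join, summing~\eqref{eq:increase} over the group gives at most $(\sum_um(u)^\kappa)^2/B\le(2K)^{2\kappa}/B=\rho$. This proves~(c).

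Finally, let $M$ be the current total mass. The mass of a vertex does not change from its presentation onward. By~\eqref{eq:pass}, all presentations together have therefore added at most $\tau M$. Thus $M\le n+\tau M+\rho j$. Since $1/(1-\tau)=C$, this is~(d).
\end{proof}

\section{Applications to Classic Optimization Problems}
\label{sec:applications}

Each application has two parts. We use joins to keep every selector small, and we use the degree bound on $F$ to show that the final graph nevertheless has a good solution.

\subsection{Vertex Cover}

We need a graph $\Gamma$ that has edges between any two large sets, but whose low-degree subgraphs are almost bipartite. We use nearly antipodal pairs in the hypercube. This is a discrete version of the graphs of Erd\H{o}s and Hajnal~\cite{EH}. The good solutions correspond to coordinates, as in long code reductions for Vertex Cover~\cite{KR}.

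Let $K\ge32$ be a power of two, and let $L$ be large compared with $K$. The vertex set is $\{0,1\}^L$, so $n=2^L$. The graph $G_0$ has no edges. Two vertices are adjacent in $\Gamma$ if they agree in at most $s=\sqrt{2L\ln(2K^2)}<L$ coordinates.

\begin{lemma}
\label{lem:expand}
If $|U|,|W|\ge n/K$, then some vertex of $U$ has at least $K$ $\Gamma$-neighbors in $W$.
\end{lemma}
\begin{proof}
Suppose not, and choose $U'\subseteq U$ of size $n/(2K^2)$. At least $n/(2K)$ vertices of $W$ have no $\Gamma$-neighbor in $U'$. Apply Lemma~\ref{lem:cube} to $U'$ and the bitwise complements of these vertices, with $\mu=1/(2K^2)$. It shows that one of them does have a $\Gamma$-neighbor in $U'$, a contradiction.
\end{proof}

The adversary will arrange that almost every vertex taken by a selector excludes $K$ new vertices.

\begin{lemma}
\label{lem:guards}
For every adaptive priority algorithm and any $r\ge1$ selectors, there is a spanning subgraph of $\Gamma$ with maximum degree at most $64rK^8$ on which each selector takes at most $16n/K$ vertices.
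\end{lemma}
\begin{proof}
Apply the template with $\kappa=3$ and $\rho=1/(rK^2)$. Then $C=3$ and $B=64rK^8$.

The following bookkeeping is separate for each selector. Let $Y$ be the set of unpresented vertices with no neighbor taken by the selector. The adversary will appoint some vertices as \emph{guards} of others, and appointments are permanent. A vertex is \emph{available} if it is in $Y$, is open, and has been appointed fewer than $K^2$ times. Both $Y$ and the set of available vertices only shrink.

Before each presentation, the adversary applies the following rule until it applies to no selector:
\begin{quote}
If an open vertex $u\in Y$ has fewer than $K$ guards in $Y$, and has an available $\Gamma$-neighbor $w$ that is not yet one of its guards, appoint $w$ as a guard of $u$ and join the group $\{u,w\}$.
\end{quote}
There are at most $rK^2n$ joins in total. By Theorem~\ref{thm:template}(d), the total mass is at most $6n$, so at most $6n/K$ vertices ever become heavy.

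Fix a selector. No vertex ever has more than $K$ guards in $Y$. Hence at most $Kn/K^2=n/K$ vertices of $Y$ have been appointed $K^2$ times. At all times, therefore, at most $7n/K$ vertices of $Y$ are unavailable.

Call a presentation \emph{early} if at least $n/K$ vertices are available just before it, and \emph{late} otherwise. The early presentations come first. Just before the first late one, $|Y|\le8n/K$, so the selector takes at most $8n/K$ vertices at late presentations. A vertex $v$ taken at an early presentation lies in $Y$ just before it, and is of one of three types.
\begin{itemize}
\item It is heavy. There are at most $6n/K$ such vertices.
\item It has $K$ guards in $Y$. These are neighbors of $v$, so they all leave $Y$ when $v$ is taken. This happens at most $n/K$ times.
\item It is open and has fewer than $K$ guards in $Y$. Since the rule does not apply, all its available $\Gamma$-neighbors are among these guards. Let $W$ be the set of vertices available just before the last early presentation. Then $|W|\ge n/K$, and every vertex of this type has fewer than $K$ $\Gamma$-neighbors in $W$. By Lemma~\ref{lem:expand}, there are fewer than $n/K$ such vertices.
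\end{itemize}
The total is at most $(8+6+1+1)n/K$.
\end{proof}

\begin{theorem}
\label{thm:vc}
For Minimum Vertex Cover and every $\epsilon>0$, there is a constant $c$ such that no adaptive priority algorithm using at most $\frac12\log\log n-c$ advice bits, for large $n$, has approximation ratio $2-\epsilon$. For algorithms with no advice, or with a fixed number $b$ of bits, this holds on graphs whose maximum degree is bounded in terms of $\epsilon$ and $b$.
\end{theorem}
\begin{proof}
Choose $K>34/\epsilon$. Suppose that the algorithm reads at most $b$ bits, and apply Lemma~\ref{lem:guards} to its $r=2^b$ selectors. On the resulting graph, it rejects at most $16n/K$ vertices, so its cover has size at least $(1-16/K)n$.

The graph has at most $nB/2$ edges, where $B=64\cdot2^bK^8$. The endpoints of each edge agree in at most $s$ coordinates. For some coordinate $i$, therefore, at most $nBs/(2L)$ edges lie inside $\{x:x_i=1\}$. One endpoint of each of these edges, together with $\{x:x_i=0\}$, forms a vertex cover.

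Since $L=\log n$, we have $Bs/L\le1/K$ whenever $b\le\frac12\log\log n-c$, for a constant $c$ depending only on $K$. The optimum is then at most $(1+1/K)n/2$. The algorithm's cost exceeds $2-\epsilon$ times the optimum by at least $(\epsilon/2-17/K)n$, which is unbounded. If $b$ is fixed, so is the degree bound $B$.
\end{proof}

Theorem~\ref{thm:vc} improves the bound of $4/3$ from~\cite{BBLM}, and removes the weights from the bound of Davis and Impagliazzo~\cite{DI}. It is tight, because ratio $2$ is attainable in any order without advice. When an unmarked vertex arrives and has an unmarked neighbor still to come, mark both, and accept exactly the marked vertices. They cover all edges and are the endpoints of a matching.

\subsection{Independent Set}

For a polynomial gap, we use $G_0$ to confine each selector to a few lines of an affine plane. The adversary can afford to destroy these lines, along with any line on which the algorithm concentrates mass.

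Let $q$ be a large prime. The vertex set is $\mathbb{F}_q^2$, so $n=q^2$. Each line has $q$ points, there are $q+1$ directions, and any two points lie on exactly one line. Put $t=\lceil4\log q\rceil+2$.

\begin{lemma}
\label{lem:lines}
There is a set $\mathcal L$ of lines such that
\begin{enumerate}
\item[(i)] every point lies on at least $q/3$ lines of $\mathcal L$, and
\item[(ii)] among any $t$ points with no three collinear, some two span a line outside $\mathcal L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Include each line independently with probability $1/2$. By the Chernoff bound, (i) fails with probability at most $q^2e^{-\Omega(q)}$. A set of $t$ points with no three collinear spans $\binom t2$ distinct lines, so (ii) fails with probability at most $q^{2t}2^{-t(t-1)/2}\le2^{-t/2}$.
\end{proof}

Let $\Gamma$ consist of the pairs of points that span a line of $\mathcal L$, and let $G_0$ consist of all other pairs.

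\begin{lemma}
\label{lem:plane}
Fix $0<\epsilon<1/10$, and let $K=q^{1/5-\epsilon}$. For every adaptive priority algorithm and any collection of at most $qK$ selectors, there is a graph $G$ on $\mathbb{F}_q^2$ with $\alpha(G)\ge q/4$ and $\chi(G)=O(q\log q)$ on which each selector takes $O(q\log^2q/K)$ vertices. The hidden constants depend only on $\epsilon$.
\end{lemma}
\begin{proof}
Choose $\kappa\in(2,3]$ with $(2\kappa+1)(1/5-\epsilon)<1$, and set
\[ h=\lceil q/K\rceil,\qquad Q=20C^2t^4qK,\qquad\rho=q/Q . \]
For large $q$, we have $h\ge2$ and $\rho\le\eta$. Moreover, $B=O(K^{2\kappa+1}\log^4q)$, so $B\le q/20$.

\emph{The strategy.}
A line of $\mathcal L$ is \emph{critical} if its mass is at least $4Cq$, or if some selector has taken at least $h$ of its points. No line is critical initially, and a critical line stays critical. After each presentation and the decisions of the selectors, the adversary \emph{closes} critical lines one at a time, until every critical line has been closed once.

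To close a line, it partitions the open vertices of the line into groups and joins each group. It forms a group by adding vertices until the mass exceeds $K$ or no vertex is left. Thus all groups have mass at most $2K$, and all but at most one have mass greater than $K$. Joining one group does not change the masses in the others.

Consider any moment at which at most $Q$ lines have been closed. At most $Qq$ joins have been made, so the total mass $M$ is at most $C(n+\rho Qq)=2Cq^2$. We derive two bounds that hold at this moment.

\emph{Few lines have large mass.}
If a function $f$ on the plane has sum zero, then
\[ \sum_\ell\Bigl(\sum_{u\in\ell}f(u)\Bigr)^2=(q+1)\sum_uf(u)^2+\sum_{u\ne w}f(u)f(w)=q\sum_uf(u)^2, \]
where $\ell$ ranges over all lines and $(u,w)$ over ordered pairs. Taking $f=m-M/n$ and using $m(u)\le2K$, we obtain
\[ \sum_\ell\bigl(m(\ell)-M/q\bigr)^2\le q\sum_um(u)^2\le2qKM\le4CKq^3 . \]
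A line of mass at least $4Cq$ contributes at least $(2Cq)^2$ to the left side. Hence there are at most $qK$ such lines.

\emph{Every selector is small.}
Let $A$ be the set taken by a selector. A line outside $\mathcal L$ contains at most one point of $A$. A line of $\mathcal L$ that has not been closed was not critical before the latest presentation, so it contains at most $h$ points of $A$.

Now let $\ell$ be a closed line. It was not critical before the last presentation preceding its closing. That presentation added at most $K$ to its mass. Each closing of another line added at most $\rho$, since two lines share at most one point. When $\ell$ was closed, its mass was therefore at most
\[ 4Cq+K+Q\rho\le5Cq . \]
The closing split its unpresented points into at most $5Cq/K+1$ cliques of $G$, namely the groups and the individual heavy vertices. The selector had taken at most $h$ points of $\ell$ by then, and it can take at most one from each clique. So $\ell$ contains at most $h+5Ch+1\le6Ch$ points of $A$.

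Take a maximal subset of $A$ with no three points collinear. Any two points of $A$ span a line of $\mathcal L$, so this subset has fewer than $t$ points, by Lemma~\ref{lem:lines}(ii). If $|A|\ge2$, maximality shows that the lines spanned by the subset cover $A$. Consequently,
\begin{equation}
\label{eq:selector}
|A|\le\binom t2\cdot6Ch\le3Ct^2h .
\end{equation}

\emph{Few lines are closed.}
By~\eqref{eq:selector}, the number of lines that contain at least $h$ points of $A$ is at most $\binom{|A|}{2}/\binom h2\le18C^2t^4$. There are at most $qK$ selectors, so the number of critical lines is at most
\[ qK+18C^2t^4qK\le Q-1 . \]
We have shown that whenever at most $Q$ lines have been closed, in fact at most $Q-1$ have. Lines are closed one at a time, so the count never exceeds $Q$. Thus~\eqref{eq:selector} holds at the end, and it gives the claimed bound on the selectors.

\emph{The optimum.}
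Call a direction \emph{free} at $u$ if the line through $u$ in that direction belongs to $\mathcal L$ and contains no edge of $F$ incident with $u$. By Lemma~\ref{lem:lines}(i) and Theorem~\ref{thm:template}(b), at least $q/3-B\ge(q+1)/4$ directions are free at each vertex. For any vertex set $U$, some direction is therefore free at $|U|/4$ or more vertices of $U$. Those among them that lie on one line in this direction are independent in $G$. Hence $q$ independent sets cover at least a quarter of $U$.

Taking $U$ to be the whole plane gives $\alpha(G)\ge q/4$. Applying the argument repeatedly to the uncovered vertices gives $\chi(G)=O(q\log q)$.
\end{proof}

\begin{theorem}
\label{thm:is}
For Maximum Independent Set and every $0<\epsilon<1/10$, no adaptive priority algorithm using at most $\frac12\log n$ advice bits has approximation ratio $n^{1/10-\epsilon}$. The same holds for Maximum Clique.
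\end{theorem}
\begin{proof}
The algorithm gives at most $\sqrt n=q$ selectors. On the graph from Lemma~\ref{lem:plane}, the optimum is at least $q/4$ and exceeds the algorithm's output by a factor of $\Omega(K/\log^2q)$. Since $K=n^{1/10-\epsilon/2}$, the claim follows.

The vertex set is fixed in advance, so the item of a vertex in $G$ and its item in the complement of $G$ determine each other. An algorithm for Clique therefore yields one for Independent Set on these inputs.
\end{proof}

Theorem~\ref{thm:is} improves the bound of $3/2$ from~\cite{DI} on general graphs. Unlike the stronger bounds in~\cite{BBLM}, it makes no assumption on the priority functions or on when the algorithm accepts and rejects.

\subsection{Vertex Coloring}

As observed in~\cite{BBLP}, no color is wrong for the first vertex, so gadgets that force one wrong decision do not apply directly. Lemma~\ref{lem:plane} avoids this issue by limiting the sizes of many color classes at once.

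\begin{theorem}
\label{thm:col}
For Vertex Coloring and every $0<\epsilon<1/10$, no adaptive priority algorithm using at most $b=b(n)$ advice bits has approximation ratio $n^{1/10-\epsilon}/2^b$.
\end{theorem}
\begin{proof}
Let $\sigma=3Ct^2h$ be the bound in~\eqref{eq:selector}, and let $k=\lfloor n/(2^b(\sigma+1))\rfloor$. For each of the $2^b$ advice strings and each $i\le k$, define a selector that takes the vertices given the $i$th color, with colors numbered in order of first use. As before, it skips any vertex that would violate independence. Since $\sigma\ge q/K$, there are at most $n/\sigma\le qK$ selectors, and Lemma~\ref{lem:plane} applies.

Under the advice supplied for the resulting graph, the coloring is proper, so its first $k$ color classes are the sets taken by $k$ of the selectors. They contain at most $k\sigma<n$ vertices. The algorithm therefore uses at least
\[ k+1>\frac{n}{2^b(\sigma+1)}=\Omega\Bigl(\frac{qK}{2^b\log^2q}\Bigr) \]
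colors, while $\chi(G)=O(q\log q)$. The ratio is $\Omega(K/(2^b\log^3q))$, with $K=n^{1/10-\epsilon/2}$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The mass template gives the exact ratio of adaptive priority algorithms for unweighted Vertex Cover, and polynomial lower bounds for Independent Set, Clique, and Vertex Coloring. We close with some questions.
\begin{itemize}
\item What are the correct exponents in Theorems~\ref{thm:is} and~\ref{thm:col}?
\item How many advice bits are needed for a polylogarithmic ratio for Independent Set when the advice may affect the order? Zero bits do not suffice, and $O(\log n)$ bits do.
\item Can a randomized priority algorithm beat ratio $2$ for Vertex Cover?
\item Can every adaptive priority algorithm be forced to use polynomially many colors on a $3$-colorable graph?
\end{itemize}

\end{document}
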